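\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{properties}[thm]{Properties}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\Levi}{\operatorname{Levi}}

\begin{document}
\title[Brody hyperbolicity by the maximum principle]{Brody hyperbolicity
of moduli of canonically polarized manifolds by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider complex projective manifolds with ample canonical sheaf and
with Hilbert polynomial $h$. We write $\sM_h$ for their moduli functor
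and $M_h$ for its coarse moduli scheme \cite{Vie}. This note gives a
short proof of the following theorem of E. Viehweg and K. Zuo
\cite{V-Z2}.

\begin{theorem}\label{main}
Let $U$ be a quasi-projective variety, and let $V\to U$ be a family in
$\sM_h(U)$ whose moduli map $\varphi:U\to M_h$ has finite fibres. Then
every holomorphic map $\gamma:\C\to U$ is constant.
\end{theorem}

Two kinds of proofs are known. The original one studies the Hodge
bundles of a cyclic covering over a compactification of $U$. It needs
weak semi-stable reduction, positivity theorems for direct images, and
the asymptotics of degenerating Hodge metrics. M. Popa, B. Taji and
L. Wu \cite{PTW} and Y. Deng \cite{Den} extended this method to
manifolds with semi-ample canonical sheaf, a case not treated here.

The second kind is due to G. Schumacher \cite{Sch1}, \cite{Sch2} and to
W.-K. To and S.-K. Yeung \cite{T-Y}. Its most economical version, to our
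knowledge, is that of B. Berndtsson, M. P\u{a}un and X. Wang \cite{BPW}.
It starts from the K\"ahler-Einstein metrics of Aubin and Yau and their
variation in a family. One then has to derive a curvature formula for
the higher direct images of the exterior powers of the relative tangent
sheaf, and to deal with the points where these are not locally free.

The proof below needs none of these tools. Besides textbook facts on
complex spaces and deformations, it uses the Akizuki-Kodaira-Nakano
vanishing theorem and Griffiths' curvature formula for a smooth family.
We keep the cyclic coverings of Viehweg and Zuo, but consider all the
non-singular ones at once, and apply the maximum principle on the space
which parametrizes them. The computation then takes place at a single
non-singular covering, where the freedom to move the branch divisor
takes the place of the positivity theorems.

This way of arguing seems to be new, but several of its steps are
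borrowed. The comparison of Kodaira-Spencer classes with Hodge classes
on a covering, including the injectivity in \ref{eigen}, comes from
\cite{V-Z1} and \cite{V-Z2}. The idea behind \ref{horizontal} goes back
to Y. Kawamata's proof of semi-positivity \cite{Kaw}. Balancing the
iterated Kodaira-Spencer classes against each other is due to
Schumacher, and the use of the Cauchy-Schwarz inequality in \ref{levi} to
To and Yeung. Deng \cite{Den} carried both over to Hodge bundles, and he
also varies the branch divisor. The final argument follows L. Ahlfors
\cite{Ahl}; for curves it is close to H. Royden's treatment of the
Teichm\"uller metric \cite{Roy1}.

The first section reduces \ref{main} to a Schwarz lemma and ends with a
plan of its proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to a Schwarz lemma}

Theorem \ref{main} is trivial for fibres of dimension zero. From now on
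a \emph{family} is a proper holomorphic submersion between complex
manifolds whose fibres are connected, of dimension $n\geq 1$, and have
ample canonical sheaf. For a family $f:X\to\Delta$ over a domain
$\Delta\subset\C$, the letter $t$ denotes both the coordinate on
$\Delta$ and its pullback to any space over $\Delta$. We write $F_t$ for
the fibres and $\kappa(t)\in H^1(F_t,T_{F_t})$ for the Kodaira-Spencer
class of $\partial/\partial t$.

\begin{proposition}\label{schwarz}
Let $F$ be an $n$-dimensional projective manifold with $\omega_F$ ample.
There is a norm on $H^1(F,T_F)$ such that every family over a disc
$\Delta=\{|t|<r\}$ with $F_0=F$ satisfies
$$
\|\kappa(0)\|^2\leq \frac{2n^2}{r^2}.
$$
\end{proposition}

\begin{proof}[Proof of \ref{main}, assuming \ref{schwarz}]
The pullback $V\times_U\C\to\C$ under $\gamma$ is a family, whether or
not $U$ is singular. Applying \ref{schwarz} to arbitrarily large discs
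around a point $t$, we find $\kappa(t)=0$ for all $t$.

By semi-continuity $\dim H^1(F_t,T_{F_t})$ is constant on some non-empty
open set. A family for which this dimension is constant and for which
$\kappa$ vanishes identically is locally trivial (\cite{Kod}, Theorem
4.6). So the fibres over some small disc are all isomorphic, and $\gamma$
maps this disc to a single fibre of $\varphi$, which is a finite set.
Hence $\gamma$ is constant on the disc, and therefore on $\C$.
\end{proof}

The norm in \ref{schwarz} is defined in section 2 by means of a cyclic
covering of $F$. In section 3 we form the space $B$ of all such
coverings of all fibres $F_t$. The iterated Kodaira-Spencer classes give
sections $e_0,\ldots,e_n$ of the Hodge bundles on $B$. We show that $e_0$
is parallel in a suitable direction, and that the quotients
$\|e_q\|/\|e_0\|$ stay bounded when the covering degenerates. In section
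4 we maximize a function built from these quotients and obtain
\ref{schwarz}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cyclic coverings}

Let $F$ be as in \ref{schwarz}. We call $s\in H^0(F,\omega_F^\nu)$
\emph{regular} if $s$ and its differential have no common zero. By
Bertini's theorem regular sections exist for large $\nu$. Fix $\nu\geq2$
and a regular section $s$, with zero divisor $H$.

On the total space of $\omega_F$ let $w$ be the tautological section of
the pullback of $\omega_F$. The equation $w^\nu=s$ defines a compact
submanifold $Z$, and the projection $\psi:Z\to F$ is a cyclic covering
branched along $H$. Given local coordinates $x_1,\ldots,x_n$ on $F$, we
put $dx=dx_1\wedge\cdots\wedge dx_n$, write $w=y\,dx$, and use $dx$ to
regard sections of $\omega_F^\nu$ as functions. So $Z$ is given by
$y^\nu=s$.

The map $\beta\mapsto w\cdot\psi^*\beta$ takes $\omega_F^{-1}$-valued
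forms on $F$ to ordinary forms on $Z$. The section $1$ of
$\Omega^n_F\otimes\omega_F^{-1}$ goes to the holomorphic $n$-form
$\lambda=y\,dx$. Since $T_F=\Omega_F^{n-1}\otimes\omega_F^{-1}$, we also
get a linear map
$$
\rho:H^1(F,T_F)\longrightarrow H^1(Z,\Omega_Z^{n-1}).
$$
The $\nu$-th roots of unity $\zeta$ act on $Z$ by $y\mapsto\zeta y$. An
index $\chi$ will indicate the eigenspace on which $\zeta^*$ is
multiplication by $\zeta$, for all $\zeta$.

\begin{lemma}\label{eigen} \
\begin{enumerate}
\item[a)] $H^0(Z,\omega_Z)_\chi$ consists of the forms
$\frac{\sigma}{s}\lambda$ with $\sigma\in H^0(F,\omega_F^\nu)$.
\item[b)] $\rho$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
We first check that $\beta\mapsto w\cdot\psi^*\beta$ defines an
isomorphism
\begin{equation}\label{iso}
\Omega_F^p(\log H)\otimes\omega_F^{-1}\simeq(\psi_*\Omega_Z^p)_\chi
\end{equation}
(compare \cite{E-V}, \S 3). Outside of $H$ this holds because $\psi$ is
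an unramified Galois covering and $y$ is invertible. Near a point of $H$,
trivialize $\omega_F$ and choose coordinates with $x_1=s$. Then
$y,x_2,\ldots,x_n$ are coordinates on $Z$. The right hand side of
(\ref{iso}) is freely generated over $\sO_F$ by the $p$-forms
$$
y\,dx_I \mbox{ \ \ and \ \ }
dy\wedge dx_J=\frac{y}{\nu}\,\frac{dx_1}{x_1}\wedge dx_J,
\qquad I,J\subset\{2,\ldots,n\}.
$$
These correspond to a basis of the left hand side.

For $p=n$ the left hand side is $\sO_F(H)$, which gives a). For $p=n-1$
we see that $H^1(F,\Omega_F^{n-1}(\log H)\otimes\omega_F^{-1})$ is a
direct summand of $H^1(Z,\Omega_Z^{n-1})$, since $\psi$ is finite. By the
residue sequence
$$
0\to\Omega_F^{n-1}\otimes\omega_F^{-1}\to
\Omega_F^{n-1}(\log H)\otimes\omega_F^{-1}\to
\Omega_H^{n-2}\otimes\omega_F^{-1}|_H\to0,
$$
the kernel of $\rho$ is a quotient of
$H^0(H,\Omega_H^{n-2}\otimes\omega_F^{-1}|_H)$. For $n=1$ the sheaf is
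zero. For $n\geq2$ the group vanishes by the Akizuki-Kodaira-Nakano
theorem, as $\omega_F|_H$ is ample and $n-2<\dim H$.
\end{proof}

The sheaf $\psi^*\omega_F$ is ample. The \emph{Hodge norm} of a class in
$H^q(Z,\Omega_Z^{n-q})$ is the $L^2$-norm of its harmonic representative,
for a K\"ahler form in the class $c_1(\psi^*\omega_F)$. By the Lefschetz
decomposition and the Hodge-Riemann relations it does not depend on the
choice of this form. By \ref{eigen}, b),
$$
\|\kappa\|_s=\frac{\|\rho(\kappa)\|}{\|\lambda\|}
$$
is a norm on $H^1(F,T_F)$. We will prove \ref{schwarz} for this norm.

So let $f:X\to\Delta$ be a family over a disc, and put
$\sL=\omega_{X/\Delta}$. Let $\tau:P\to X$ be the total space of $\sL$,
with tautological section $w$. The fibre $P_t$ of $P\to\Delta$ is the
total space of $\omega_{F_t}$, so it contains all the coverings of $F_t$
considered above. We represent the iterated Kodaira-Spencer classes by
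forms on $P$ which do not depend on the covering.

\begin{lemma}\label{forms}
There are $C^\infty$ forms $\alpha_0,\ldots,\alpha_n$ on $P$, with
$\alpha_q$ of type $(n-q,q)$, such that, putting $\alpha_{n+1}=0$:
\begin{enumerate}
\item[a)] $\db\alpha_q=dt\wedge\alpha_{q+1}$.
\item[b)] The pullback of $\alpha_q$ under multiplication by $c\in\C^*$
is $c\,\alpha_q$.
\item[c)] On each covering $Z\subset P_t$ defined by a regular section,
$\alpha_0$ restricts to $\lambda$, and $\alpha_1$ to a representative of
$\rho(\kappa(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $C^\infty$ vector field $v$ of type $(1,0)$ on $X$ with
$dt(v)=1$, and let $\iota_v$ be the contraction with $v$. Any form
$\beta$ with $dt\wedge\beta=0$ satisfies $\beta=dt\wedge\iota_v\beta$.

In local coordinates $t,x_1,\ldots,x_n$ the expression
$(dt\wedge dx)\otimes(dx)^{-1}$ defines a global holomorphic
$\sL^{-1}$-valued $(n+1)$-form $\vartheta$. Put
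$$
a_0=\iota_v\vartheta \mbox{ \ \ and \ \ } a_{q+1}=\iota_v\db a_q .
$$
Then $a_q$ has type $(n-q,q)$, and $a_{n+1}=0$. From
$dt\wedge a_0=\vartheta$ we get $dt\wedge\db a_0=0$. If
$dt\wedge\db a_q=0$, then $\db a_q=dt\wedge a_{q+1}$, and applying $\db$
gives $dt\wedge\db a_{q+1}=0$. By induction the forms
$\alpha_q=w\cdot\tau^*a_q$ satisfy a), and b) is clear.

Write $v=\partial_t+\sum v_i\partial_{x_i}$. Then
$$
a_0=\Big(dx-dt\wedge\sum v_i\,\iota_{\partial_{x_i}}dx\Big)\otimes(dx)^{-1},
$$
hence $a_0|_{F_t}=1$ and
$a_1|_{F_t}=\sum\db v_i\wedge\iota_{\partial_{x_i}}dx\otimes(dx)^{-1}$.
Under $T_{F_t}=\Omega^{n-1}_{F_t}\otimes\omega_{F_t}^{-1}$ the latter is
$\db v|_{F_t}$, which represents $\kappa(t)$. This proves c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higgs bundles on the space of coverings}

Since $\nu\geq2$, the higher cohomology of $\omega_{F_t}^\nu$ vanishes.
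By Grauert's theorem the spaces $H^0(F_t,\omega_{F_t}^\nu)$ form a
holomorphic vector bundle over the disc $\Delta$. We trivialize it and
write $W=\Delta\times\C^N$ for its total space, with points $b=(t,s)$.

Let $\Sigma\subset W$ be the set where $s$ is not regular. It is the
image of an analytic subset of $W\times_\Delta X$ under the proper
projection to $W$, hence analytic. It is stable under scalars and
contains the zero section. Over $B=W\setminus\Sigma$ the equation
$w^\nu=s$ defines a submanifold $\sZ\subset B\times_\Delta P$. The
projection $g:\sZ\to B$ is a proper submersion, polarized by the pullback
of $\sL$, and its fibres are the coverings $Z_b\subset P_t$.

For $p+q=n$ consider the Hodge bundles $E^{p,q}=R^qg_*\Omega^p_{\sZ/B}$.
The Hodge norms define $C^\infty$ hermitian metrics on them, with Chern
connection $D$. Tangent vectors $\xi$ of $B$ will be of type $(1,0)$, and
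for a function $u$ of class $C^2$ near $b$ we put
$$
\Levi_\xi u=\frac{\partial^2}{\partial z\,\partial\bar z}\,
u(b+z\xi)\Big|_{z=0}.
$$

\begin{properties}\label{griffiths}
We need the following results of Griffiths (see \cite{Gri}, chapters I
and II, \cite{Voi}, chapters 9 and 10, and \cite{Schm}, 7.18). Let $e$ be
a holomorphic section of $E^{p,q}$.
\begin{enumerate}
\item[i)] The Gau\ss-Manin derivative of $e$ is
$\nabla_\xi e=D_\xi e+\theta_\xi e$, where the Higgs field
$\theta_\xi:E^{p,q}\to E^{p-1,q+1}$ is, up to sign, given by the edge
morphism of
$$
0\to g^*\Omega_B^1\otimes\Omega^{p-1}_{\sZ/B}\to
\Omega^p_{\sZ}/(g^*\Omega^2_B\wedge\Omega_{\sZ}^{p-2})\to
\Omega^p_{\sZ/B}\to0.
$$
\item[ii)] Let $\theta_\xi^*:E^{p,q}\to E^{p+1,q-1}$ be the adjoint of
$\theta_\xi$; it is zero for $q=0$. The curvature of $E^{p,q}$ in the
direction $\xi$ is $\theta_\xi^*\theta_\xi-\theta_\xi\theta_\xi^*$. So at
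points with $e\neq0$
$$
\Levi_\xi\log\|e\|^2=
\frac{\|(D_\xi e)^\perp\|^2+\|\theta_\xi^*e\|^2-\|\theta_\xi e\|^2}{\|e\|^2},
$$
where $\perp$ denotes the component orthogonal to $e$.
\end{enumerate}
These are usually stated for primitive cohomology. They hold for the full
cohomology because the Lefschetz decomposition is flat and orthogonal.
\end{properties}

Pull the forms $\alpha_q$ back to $\sZ$. By \ref{forms}, a), the image of
$\alpha_q$ as a $(0,q)$-form with values in $\Omega^{n-q}_{\sZ/B}$ is
$\db$-closed. So $e_q(b)=[\alpha_q|_{Z_b}]$ is a holomorphic section of
$E^{n-q,q}$. We put $u_q=\|e_q\|^2$, with $e_{n+1}=0$ and $u_{n+1}=0$.

\begin{lemma}\label{sections} \
\begin{enumerate}
\item[a)] $\theta_\xi e_q=\pm\, dt(\xi)\,e_{q+1}$.
\item[b)] $u_q(t,cs)=|c|^{2/\nu}u_q(t,s)$ for $c\in\C^*$.
\item[c)] $u_0$ extends to a continuous function on $W$ which is positive
outside of the zero section.
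\item[d)] $u_1(t,s)/u_0(t,s)=\|\kappa(t)\|_s^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
To compute the edge morphism in \ref{griffiths}, i), one lifts a
Dolbeault representative to the middle term and applies $\db$. The form
$\alpha_q$ is such a lift for $e_q$, so a) follows from \ref{forms}, a).

Multiplication by $c$ is an isomorphism $Z_{(t,s)}\to Z_{(t,c^\nu s)}$
which respects the polarizations, so b) follows from \ref{forms}, b).

By \ref{forms}, c), we have $e_0=\lambda$ and $e_1=\rho(\kappa(t))$. This
gives d). It also shows that $u_0(t,s)$ is a fixed positive multiple of
$\int_{F_t}|s|^{2/\nu}$, which implies c).
\end{proof}

The next lemma replaces the positivity of direct images.

\begin{lemma}\label{horizontal}
At each point $b=(t,s)$ of $B$ there is a tangent vector $\xi$ with
$dt(\xi)=1$ and $D_\xi e_0=0$.
\end{lemma}

\begin{proof}
The roots of unity act on $\sZ$ over $B$, preserving $\nabla$ and the
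Hodge decomposition. Since $e_0$ lies in the $\chi$-eigenspace, the
linear map $\xi\mapsto D_\xi e_0$ takes values in
$H^0(Z_b,\omega_{Z_b})_\chi$. It suffices to show that the vectors with
$dt(\xi)=0$ already map onto this space. Indeed, any vector with
$dt(\xi)=1$ can then be corrected by one of them.

A vector with $dt(\xi)=0$ is an element
$\sigma\in H^0(F_t,\omega_{F_t}^\nu)$. It is tangent to the family
$y^\nu=s+z\sigma$, with $t$ fixed and $z$ small. On the total space of
this family $e_0$ is represented by the holomorphic $n$-form $y\,dx$, and
for $y\neq0$
$$
d(y\,dx)=dy\wedge dx=dz\wedge\frac{\sigma}{\nu y^{\nu-1}}\,dx .
$$
The Gau\ss-Manin derivative is represented by the contraction of
$d(y\,dx)$ with a lift of $\partial/\partial z$, restricted to $Z_b$.
This form equals $\frac{\sigma}{\nu s}\lambda$ where $y\neq0$, hence
everywhere. It is of type $(n,0)$, so
$D_\sigma e_0=\frac{\sigma}{\nu s}\lambda$. By \ref{eigen}, a), these
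forms fill out the $\chi$-eigenspace.
\end{proof}

Fix a positive number $R$ smaller than the radius $r$ of $\Delta$, and
let $B_R$ be the part of $B$ with $|t|\leq R$. The following bound is all
we have to know about degenerating coverings.

\begin{lemma}\label{bounded}
The functions $u_q/u_0$ are bounded on $B_R$.
\end{lemma}

\begin{proof}
Choose a hermitian metric on $\sL$, locally $|dx|^2=e^{-\phi}$, whose
curvature is positive along the fibres $F_t$. Locally over $\Delta$ one
gets such a metric by extending it from one fibre, and the weights $\phi$
can be glued by a partition of unity on $\Delta$. On $P$ we have the
function $|w|^2=|y|^2e^{-\phi}$ and the closed form
$$
\Omega=\frac{\sqrt{-1}}{2\pi}\,\partial\db\big(\phi+|w|^2\big)
=\frac{\sqrt{-1}}{2\pi}\Big((1-|w|^2)\,\partial\db\phi+
e^{-\phi}\,\eta\wedge\bar\eta\Big),
$$
where $\eta=dy-y\,\partial\phi$. It represents $c_1(\tau^*\sL)$, and it
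is a K\"ahler form on $P_t\cap\{|w|<1\}$ for each $t$. On the compact set
$$
K=\{|t|\leq R,\ |w|\leq 1/2\}\subset P
$$
the pointwise norm of $\alpha_q|_{P_t}$ with respect to $\Omega|_{P_t}$
is bounded by a constant $C$.

By \ref{sections}, b), it suffices to consider points $b=(t,s)$ of $B_R$
with $\max_{F_t}|s|=2^{-\nu}$. They lie in a compact subset of $W$ which
does not meet the zero section. So $u_0(b)$ is bounded away from zero, by
\ref{sections}, c). For those points $Z_b$ is contained in $K$, and we
may compute Hodge norms with $\Omega|_{Z_b}$. Restriction to a
submanifold does not increase the pointwise norm of a form, and the
harmonic form has the smallest $L^2$-norm in its Dolbeault class. Hence
$$
u_q(b)\leq C^2\int_{Z_b}\frac{\Omega^n}{n!}
=\frac{C^2\,\nu}{n!}\,c_1(\omega_{F_t})^n,
$$
and the right hand side does not depend on $b$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
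\section{Curvature and the maximum principle}

Put $c_0=1$ and $c_q=(n-q+1)\,c_{q-1}$ for $q=1,\ldots,n+1$. So $c_1=n$,
the numbers $c_0,\ldots,c_n$ are positive, and $c_{n+1}=0$. On $B$ define
$$
m_q=\Big(\frac{u_q}{c_q\,u_0}\Big)^{1/q}\quad(1\leq q\leq n)
\mbox{ \ \ \ and \ \ \ } m=\max\{m_1,\ldots,m_n\}.
$$
The function $m$ is continuous. By \ref{sections}, b), it is invariant
under scalars, and by \ref{bounded} it is bounded on $B_R$.

\begin{lemma}\label{levi}
Let $b\in B$, and let $\xi$ be a tangent vector at $b$ as in
\ref{horizontal}. Then:
\begin{enumerate}
\item[a)] $\Levi_\xi\log u_0\leq0$.
\item[b)] If $m_q(b)=m(b)>0$, then $\Levi_\xi\log m_q\geq m(b)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $D_\xi e_0=0$ and $\theta_\xi^*e_0=0$, part a) is immediate from
\ref{griffiths}, ii).

For b) we evaluate all functions at $b$. By \ref{sections}, a),
$$
u_q=|\langle e_q,\theta_\xi e_{q-1}\rangle|
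=|\langle\theta_\xi^*e_q,e_{q-1}\rangle|
\leq\|\theta_\xi^*e_q\|\cdot\sqrt{u_{q-1}}.
$$
In particular $u_{q-1}>0$, and \ref{griffiths}, ii), gives
$$
\Levi_\xi\log u_q\geq\frac{u_q}{u_{q-1}}-\frac{u_{q+1}}{u_q}.
$$
By the definition of $m$ we have $u_j\leq c_j\,m^ju_0$ for
$j=0,\ldots,n+1$, with equality for $j=q$. So the right hand side is at
least
$$
(n-q+1)\,m-(n-q)\,m=m.
$$
Together with a) this yields $\Levi_\xi\log m_q\geq m/q\geq m/n$.
\end{proof}

\begin{proof}[Proof of \ref{schwarz}]
Let $s_0$ be the regular section on $F=F_0$ which defines the norm, and
put $b_0=(0,s_0)\in B$. We claim that
\begin{equation}\label{goal}
m(b_0)\leq 2n/R^2 .
\end{equation}
This suffices, since $\|\kappa(0)\|_{s_0}^2=n\,m_1(b_0)\leq n\,m(b_0)$
by \ref{sections}, d), and since $R<r$ is arbitrary. We may assume
$m(b_0)>0$.

To keep the maximum away from $\Sigma$ we use a discriminant. As $W$ is
Stein, it carries a holomorphic function which vanishes on $\Sigma$ but
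not at $b_0$. Expand this function in homogeneous polynomials in $s$. All
the terms vanish on $\Sigma$, because $\Sigma$ is stable under scalars,
and one of them does not vanish at $b_0$. Call this term $\delta$ and its
degree $d$. By \ref{sections}, b) and c),
$$
G=\frac{|\delta|^2}{u_0^{\nu d}}
$$
is a continuous function on $\Delta\times\PP^{N-1}$. Multiplying $\delta$
by a constant, we may assume $G\leq1$ for $|t|\leq R$.

For $\epsilon>0$ consider on $B_R$ the function
$$
\Phi=(R^2-|t|^2)^2\cdot G^\epsilon\cdot m .
$$
It is invariant under scalars. Since $m$ is bounded and $G$ vanishes on
$\Sigma$, it extends by zero to a continuous function on the compact
space $\{|t|\leq R\}\times\PP^{N-1}$. As $\Phi(b_0)>0$, the maximum of
$\Phi$ is attained at a point $b=(t,s)$ of $B$ with $|t|<R$,
$\delta(b)\neq0$ and $m(b)>0$.

Choose $q$ with $m_q(b)=m(b)$, and $\xi$ as in \ref{horizontal}. The
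function
$$
2\log(R^2-|t|^2)+\epsilon\log G+\log m_q
$$
is $C^\infty$ near $b$. It is at most $\log\Phi$, with equality at $b$.
So it has a local maximum at $b$, and its Levi form in the direction
$\xi$ is not positive. Since $\log|\delta|^2$ is pluriharmonic near $b$,
\ref{levi}, a), gives $\Levi_\xi\log G\geq0$. Using $dt(\xi)=1$ and
\ref{levi}, b), we obtain
$$
0\geq-\frac{2R^2}{(R^2-|t|^2)^2}+\frac{m(b)}{n}.
$$
As $G(b)\leq1$, this implies $\Phi(b)\leq2nR^2$. Therefore
$$
R^4\,G(b_0)^\epsilon\,m(b_0)=\Phi(b_0)\leq\Phi(b)\leq2nR^2.
$$
Since $G(b_0)>0$, letting $\epsilon$ tend to zero gives (\ref{goal}).
This completes the proof of \ref{schwarz}, and of Theorem \ref{main}.
\end{proof}

\begin{remark}
The same estimate gives the theorem of \cite{T-Y}: a complex manifold $U$
which carries a family with everywhere injective Kodaira-Spencer map is
Kobayashi hyperbolic. Indeed, near a given point of $U$ choose regular
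sections $s$ on the fibres, depending holomorphically on the parameter.
The norms $\|\cdot\|_s$ of the Kodaira-Spencer classes define a
continuous hermitian metric there, which is positive definite by
\ref{eigen}, b). By \ref{schwarz} it is at most $\sqrt2\,n$ times the
infinitesimal Kobayashi metric of $U$. Such local lower bounds imply
hyperbolicity \cite{Roy2}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
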